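\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\begin{document}

\begin{center}
{\LARGE Evolution equations with discrete state-dependent delays:\\[3pt]
rough initial functions and the threshold $1/4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study ordinary, parabolic and hyperbolic equations with any finite number of state-dependent delays and with initial functions that are nowhere Lipschitz in time. The delayed arguments are assumed to have nonzero velocities and to meet only transversally. For almost every fractional Brownian initial function of Hurst index $H>1/4$, we prove that the solution is unique and depends differentiably on the initial function in the maximum norm. The threshold is exact. There is a smooth system for which uniqueness fails almost surely whenever $H<1/4$, and Lipschitz dependence can fail almost surely at $H=1/4$.
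\end{abstract}

\noindent{\it Keywords:} state-dependent delay, well-posedness, parabolic equation, fractional Brownian motion.

\section{Introduction}

An equation with constant delays and a smooth right-hand side is well posed in the space $C$ of continuous initial functions. Driver \cite{Dr} showed that this is lost when a delay depends on the state. The theory of such equations (see the review \cite{HKWW}) has therefore been developed mainly for Lipschitz initial functions. Differentiable solution operators were obtained by Walther \cite{Wa} on the solution manifold, which lies in $C^1$. Krisztin and Rezounenko \cite{KR} carried this construction over to parabolic equations with a non-local delay term. For later results on PDEs see, for example, \cite{LYP,AW}.

Less is known about what remains true in $C$ itself. Rezounenko \cite{R09} proved well-posedness in $C$ when the delay ignores the most recent part of the history. For an ODE with {\it one} delay, Winston \cite{Wi} proved uniqueness for continuous initial functions if the delayed argument has positive velocity. A nonzero velocity is enough \cite{R26}, since the delayed argument can then serve as a new time variable. With two delays no change of time straightens both arguments, and two different rough pieces of the history interact.

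The strength of this interaction can be seen on the function
$$ z\mapsto\int \varphi(t-1)\,\varphi(t-2+z)\,dt , $$
where $z$ stands for a variation of the second delay. If $\varphi$ has H\"older exponent $H$, one expects the exponent $2H$ for this function, so Lipschitz estimates seem to require $H>1/2$. For a typical $\varphi$ the two factors oscillate independently, and the exponent becomes $2H+1/2$. This points to the threshold $1/4$, which is also the threshold for the L\'evy area of fractional Brownian motion \cite{CQ}.

The aim of this paper is to prove that $1/4$ is the true threshold for general nonlinear equations, including PDEs with local nonlinearities. Above it, almost every initial function has a unique solution, and the solution map is differentiable there with respect to merely continuous perturbations. No compatibility condition is imposed. For ODEs the exceptional null set can be chosen independently of the equation. We keep Winston's condition on the velocities, which cannot be dropped, and add transversality of the delayed arguments. Both hold automatically for ordered threshold delays. For PDEs the initial functions are rough in time but sufficiently smooth in space.

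The closest probabilistic result known to us is that of Colombo, Hess-Childs and Rowan \cite{CHR}. They use a finite range decomposition, and the sweeping of trajectories through space, to obtain uniqueness for autonomous random velocity fields of H\"older exponent above $1/2$. Our vector fields may be much rougher. They are nonlinear functions of the noise, and they do not decorrelate in all directions. Several other ideas are borrowed. It\^o calculus in the logarithm of a length scale was used in homogenization by Morfe, Otto and Wagner \cite{MOW}. Uniqueness for almost every individual noise path goes back to Davie \cite{Da} (see also \cite{CG}), and its derivation from a regular flow to Shaposhnikov \cite{Sh}. One step below is a discrete form of the sewing lemma \cite{Gu}. Our counterexample uses alternating shears, a familiar device in transport theory; compare \cite{HR}.

Section 2 states the results. Section 3 constructs local differentiable flows, and Section 4 joins them together. Section 5 contains the counterexamples. The last section treats ODEs, reaction-diffusion equations with threshold delays, and stochastic forcing.

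\section{Preliminaries and the well-posedness theorem}

We treat the delayed arguments $s_i(t)=t-r_i(t)$ as unknowns and consider
\begin{equation}\label{eq}
\dot u+Au=f(\xi(t)),\quad \dot s=g(\xi(t)),\qquad
\xi(t)=\big(u(t),s(t),u(s_1(t)),\dots,u(s_m(t))\big),
\end{equation}
with the initial conditions
\begin{equation}\label{ic}
u|_{[-h,0]}=\varphi,\qquad s(0)=s^0\in(-h,0)^m .
\end{equation}
Section 6 shows how explicit delays and threshold delays take this form. Time may be included as a component of $u$.

Given $H\in(1/4,1)$, fix $\alpha$ and an integer $q$ such that, with $\eps=1/q$,
\begin{equation}\label{exp}
\tfrac14<\alpha<\min\{H,\tfrac12\},\qquad 4\eps\le\min\{H-\alpha,\ 2\alpha-\tfrac12\}.
\end{equation}
Put $\beta=\alpha+2\eps<H$. We assume the following.

{\bf (H1)} {\it $-A$ generates a $C_0$-semigroup $S(t)$ on a real separable Hilbert space $E$. It restricts to a $C_0$-semigroup on a separable Hilbert space $Y$, which is dense in $E$ and continuously embedded in $D(A^2)$.}

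{\bf (H2)} {\it For $0<\rho\le1$ the unit ball of $Y$ is covered by $\exp(C\rho^{-\eps/3})$ balls of radius $\rho$ in $E$.}

Write $x=(u,s)\in X=E\times\R^m$, $X_Y=Y\times\R^m$ and $\pi_ix=s_i$. We extend $A$ by zero and $S(t)$ by the identity on $\R^m$. Norms built from $E$ are denoted by $\|\cdot\|$, and those built from $Y$ by $\|\cdot\|_Y$. On $\R^m$ we use the maximum norm. Passing to an equivalent norm, we have $\|S(t)u\|_Y\le e^{ct}\|u\|_Y$.

{\bf (H3)} {\it The map $F=(f,g)$ is of class $C^{2q+10}$, with derivatives bounded on bounded sets, both from $X\times E^m$ to $X$ and from $X_Y\times Y^m$ to $X_Y$. Moreover, $\|F(\xi)\|_Y\le C_R(1+\|\xi\|_Y)$ whenever $\|\xi\|\le R$.}

{\bf (H4)} {\it $W=\sum_\nu B_\nu e_\nu$, where $\sum_\nu\|e_\nu\|_Y^2<\infty$ and the $B_\nu$ are independent two-sided fractional Brownian motions of index $H$ with $B_\nu(0)=0$.}

{\bf Definition 1.} {\it A solution of (\ref{eq}), (\ref{ic}) on $[0,T]$ is a pair $u\in C([-h,T];E)$, $s\in C^1([0,T];\R^m)$ with $-h<s_i(t)<t$ which satisfies (\ref{ic}) and the variation of constants form of (\ref{eq}). It is called {\tt regular} if, whenever $s_i(t)\le0$,
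\begin{equation}\label{reg}
\dot s_i(t)\ne0,\qquad\text{and}\qquad \dot s_i(t)\neq\dot s_j(t)\ \text{ for each } j\ne i \text{ with } s_j(t)=s_i(t).
\end{equation}}

We recall some standard facts for $\varphi\in C([-h,0];Y)$. Local solutions exist by Schauder's theorem, since closed balls of $Y$ are compact in $E$. If we freeze $s$ and the delayed values, (\ref{eq}) becomes an ordinary semilinear equation. The method of steps, (H3) and Gronwall's lemma then show that every solution is continuous in $Y$. Its $Y$-norm is bounded in terms of $T$, $\max\|x\|$ and $\max\|\varphi\|_Y$. In particular, solutions are classical. A solution can be continued as long as it is bounded in $X$ and the $s_i(t)$ stay away from $-h$ and $t$.

{\bf Theorem 1.} {\it Let $H>1/4$, assume (H1)--(H4), and let $\psi\in C^2([-h,0];Y)$. Almost surely the following holds for all $u^0\in Y$, all $s^0$ and all $T$. Let $x$ be a regular solution on $[0,T]$ with the initial function $\varphi=\psi+u^0+W$. Then:

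{\bf (i)} $x$ is the only solution of (\ref{eq}), (\ref{ic}) on $[0,T]$.

{\bf (ii)} There is a bounded linear operator $L:C([-h,0];E)\times\R^m\to C([0,T];X)$ with the following property. Let $\tilde\varphi$ range over a bounded subset of $C([-h,0];Y)$, and put $\eta=\max\|\tilde\varphi-\varphi\|+|\tilde s^0-s^0|$. For small $\eta$, every maximal solution $\tilde x$ with data $(\tilde\varphi,\tilde s^0)$ exists on $[0,T]$, and, uniformly over these solutions,
\begin{equation}\label{diff}
\max_{[0,T]}\big\|\tilde x-x-L(\tilde\varphi-\varphi,\tilde s^0-s^0)\big\|=o(\eta).
\end{equation}}

The competing solutions are not required to be regular or measurable in the noise, and the perturbed problem need not be uniquely solvable. If $E=Y=\R^d$, then (ii) is Fr\'echet differentiability at $\varphi$ in the space $C$. The case $H=1/2$ gives this for Wiener-almost every initial function.

{\bf Theorem 2.} {\it There are systems (\ref{eq}) with $E=\R^4$, $A=0$, $m=2$, $F\in C^\infty$, and fixed $s^0$ and $e\in E$, with the following properties for $\varphi=Be$, where $B$ is a fractional Brownian motion of index $H$. All their solutions with these data are regular.

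{\bf (i)} For the first system and every $H<1/4$, almost surely there is more than one solution on every interval $[0,T]$.

{\bf (ii)} For the second system and $H=1/4$, almost surely the estimate $\max\|\tilde x-x\|=O(\eta)$ fails.}

{\bf Remark 1.} The first condition in (\ref{reg}) cannot be dropped, even for one delay and $H=1/2$. Take $\dot u=0$, $\dot s=(1-t)u(s)$, $s^0=-1$, $h=2$, $\varphi=B$. With positive probability $B(-1)>0$, the first zero $\sigma>-1$ of $B$ is negative, and $\int_{-1}^\sigma ds/B(s)<1/2$. Then $s$ reaches $\sigma$ before $t=1$. After $t=1$ it can either stay there or retrace its path. We do not decide whether uniqueness alone holds at $H=1/4$.

\section{Local flows}

Fix a nonzero $\kappa\in C_c^\infty(-1,1)$ and independent white noises $\mathcal W_\nu$ on $\R\times(0,\infty)$. The process
\begin{equation}\label{fbm}
B_\nu(s)=\iint a^{H-1}\Big[\kappa'\Big(\frac{s-y}a\Big)-\kappa'\Big(\frac{-y}a\Big)\Big]\,\mathcal W_\nu(dy,da)
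\end{equation}
is Gaussian and $H$-self-similar, with stationary increments. After normalizing $\kappa$ it is a fractional Brownian motion, and we use this realization. Set
$$ Z_\ell(s)=\sum_\nu e_\nu\iint_{\ell<a<1}a^{H-1}\kappa'\Big(\frac{s-y}a\Big)\,\mathcal W_\nu(dy,da),\qquad Z=Z_0 . $$
Let $\ell_n=2^{-n}$, and let $\mathcal F_n$ be generated by the noise in $\{a>\ell_n\}$. The function $W-Z+Z(0)$ is smooth and $\mathcal F_0$-measurable. Gaussian moment bounds, Doob's inequality, the Sobolev embedding and the Borel--Cantelli lemma give, almost surely and on each compact interval,
\begin{equation}\label{Z}
\|(Z_\ell-Z_{\ell_n})^{(j)}(s)\|_Y\le C_j\ell_n^{\beta-j}\qquad(\ell_{n+1}\le\ell\le\ell_n,\ j\ge0).
\end{equation}
We also put $Q(z)=\int\kappa'(z+y)\kappa'(y)\,dy$. This function is even, has compact support, and has integral zero.

On a short time interval, (\ref{eq}) will be replaced by an equation without delay,
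\begin{equation}\label{loc}
\dot x+Ax=G\big(x,\omega_1(s_1),\dots,\omega_m(s_m)\big),\qquad
\omega_i=\begin{cases}\psi_i+Z,& i\in\cR,\\ \psi_i,& i\notin\cR.\end{cases}
\end{equation}
The set $\cR$ lists the arguments that read the rough part of the history.

{\bf Definition 2.} {\it A {\tt model} consists of $\cR\subset\{1,\dots,m\}$, $s^*\in\R^m$, $\rho>0$, and a map $G$ which is as smooth as $F$ in (H3) and is constant outside a bounded subset of $X\times E^m$. We require $\inf|\pi_iG|>0$ for $i\in\cR$. For distinct $i,j\in\cR$ we require $\inf|\pi_iG-\pi_jG|>0$ or $|s_i^*-s_j^*|>3\rho$.}

The functions $\psi_i$ will include earlier pieces of the solution, and so will depend on all of the noise. The next definition limits this dependence.

{\bf Definition 3.} {\it A {\tt catalogue} assigns to each $n$ a list of $\mathcal F_n$-measurable random functions $\ell_n\Z\to E$, of non-random length at most $\exp(C\ell_n^{-\eps})$. For a given sample of the noise, it {\tt predicts} a function $\psi$ on an interval $I$ if, for all large $n$, some entry $p_n$ of the $n$-th list satisfies
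$$ \|p_n\|_Y\le C,\qquad \|p_n-\psi\|\le C\ell_n^{1+2\eps}\qquad\text{on } I\cap\ell_n\Z . $$
The choice of $p_n$ and the last two constants may depend on the whole sample.}

To an entry $p_n$ we associate a smooth function $\psi^n$: its piecewise linear interpolant, convolved with a fixed even mollifier at scale $\ell_n$. This operation reproduces affine functions. If the predicted $\psi$ belongs to $C^{1+\alpha}(I;E)$, comparison with its tangent lines gives
\begin{equation}\label{psi}
\psi^n\to\psi,\qquad\|\psi^n\|_Y\le C,\qquad \|(\psi^{n+1}-\psi^n)^{(j)}\|\le C_j\ell_n^{1+2\eps-j},
\end{equation}
uniformly on compact subsets of the interior of $I$.

Removing the small scales of $Z$ changes the mean velocity by an amount of order $\ell^{2H}$, which must be compensated. Let $\partial_{i\nu}$ be the derivative along $e_\nu$ in the $i$-th factor of $E^m$, and define
$$ \cL G=\sum_{i\in\cR}\sum_\nu\Big(\frac12\partial_{i\nu}^2G-\frac{\pi_i\partial_{i\nu}G}{\pi_iG}\,\partial_{i\nu}G\Big),\qquad
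G_\ell=G+\frac{Q(0)}{2H}\,\ell^{2H}\cL G . $$
Let $\Phi^n_t$ be the semiflow on $X$ obtained from (\ref{loc}) by replacing $G,Z,\psi_i$ with $G_{\ell_n},Z_{\ell_n},\psi_i^n$. For fixed entries of the $n$-th list it is $\mathcal F_n$-measurable.

{\bf Proposition 1.} {\it Fix a model and a catalogue. Almost surely the following holds for every $R_0$ and all functions $\psi_i$ which are of class $C^{1+\alpha}$ and are predicted on $[s_i^*-2\rho,s_i^*+2\rho]$. Put
$\cK=\{\|u\|_Y\le R_0,\ |s-s^*|\le\rho/2\}$.
There is $T_0>0$ such that $\Phi^n_t(x)$ and $D\Phi^n_t(x)$ converge in norm, uniformly on $[0,T_0]\times\cK$, to limits $\Phi^\infty_t(x)$ and $J_t(x)$. The map $J_t$ is uniformly continuous on $\cK$, uniformly in $t$, and
\begin{equation}\label{lim}
\|\Phi_t^n(x)-\Phi^\infty_t(x)\|\le C\ell_n^{1+2\eps},\qquad \|J_t(x)-S(t)\|\le t^\alpha .
\end{equation}
If $t\le T_0$ and $x:[0,t]\to\cK$ is a mild solution of (\ref{loc}) with a continuous term $\mathcal E$ added to the right-hand side, then
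\begin{equation}\label{voc}
x(t)=\Phi^\infty_t(x(0))+\int_0^tJ_{t-\tau}(x(\tau))\,\mathcal E(\tau)\,d\tau .
\end{equation}
If $\mathcal E=0$, then also $J_t(x(0))=J_{t-\tau}(x(\tau))J_\tau(x(0))$.}

The proof needs three lemmas and some notation.

{\it A path of equations.} We connect $\Phi^n$ with $\Phi^{n+1}$ in two steps. First $\ell$ decreases from $\ell_n$ to $\ell_{n+1}$ in $G_\ell$ and $Z_\ell$, with the $\psi_i^n$ fixed. Then $\psi_i^n$ moves linearly to $\psi_i^{n+1}$, with $\ell$ fixed. We call this {\it stage $n$}. The stages $n\ge n_0$ form a path of equations. At a point of the path we write $\ell$ for the scale, $\dot x+Ax=b(x)$ for the equation, and $\Phi_t$ for its semiflow.

{\it Admissible pairs.} For integers $R,M$ let
$$ \cK_t=\{\|u\|_Y\le R-Mt,\ |s-s^*|\le\rho-Mt\}. $$
Take $R\ge R_0+1$. By (\ref{Z}) and (\ref{psi}), $b$ is bounded in $X_Y$ on $\cK_0$, uniformly along the path. So for large $M$ we have $\Phi_\tau\cK_t\subset\cK_{t-\tau}$ for $\tau\le t$. Let $T_0\le1$ be so small that $\cK\subset\cK_{T_0}$. A pair $(t,x)$ is {\it admissible} if $0<t\le T_0$ and $x\in\cK_t$. The sets $\cK_t$ are convex, and admissible trajectories are uniformly Lipschitz in $X$.

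Below, $C$ may depend on the sample, the $\psi_i$, $R$ and $M$, but not on $n_0$, $T_0$ or the point of the path. We shall choose $n_0$ large and then $T_0$ small. In particular, $G_\ell$ inherits the lower bounds in Definition 2, and $2\ell<\rho$. Derivatives of $\Phi_t$ are estimated up to the order $k_0=2q+2$.

Let $\Gamma(x)$ be obtained by inserting the current functions $\omega_i(s_i)$ into a map with bounded derivatives; $b$ is an example. By (\ref{Z}) and (\ref{psi}), on $\cK_0$ we have
\begin{equation}\label{Gam}
\|\Gamma(x)-\Gamma(x')\|\le C\|x-x'\|^\alpha,\qquad \ell^j\|D^j\Gamma(x)\|\le C\ell^\beta\quad(j\ge1).
\end{equation}
At each point of the path define, with suprema over admissible pairs,
$$ N_1=\sup t^{-\alpha}\|D\Phi_t(x)-S(t)\|,\qquad
N_k(t_1)=\sup_{t\le t_1}\ \max_{2\le j\le k}\ t^{-\alpha}\ell^{j-1}\|D^j\Phi_t(x)\|\quad(k\geq 2). $$
Let $N_1^s$ and $N_k^s(t_1)$ be the same quantities with derivatives in the directions of $\R^m$ only. By Gronwall's lemma all of them are finite, and $N_1$ is continuous along the path.

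{\bf Lemma 1.} {\it Suppose $N_1\le1$ at a point of the path.

{\bf (i)} For admissible $(t,x)$ with $t\le2\ell$, and $j\ge1$, one has $\ell^j\|D^j(\Phi_t-S(t))(x)\|\le Ct\ell^\beta$. In particular, $N_k(\ell)\le C\ell^{2\eps}$.

{\bf (ii)} If $p$ is a positive integer and $pN_k(t_1)\le1$, then $N_k(pt_1)\le CpN_k(t_1)$.

{\bf (iii)} $N_1\le C(N_1^s+T_0^{1-\alpha})$. If $N_k(t_1)\le1$, then $N_k(t_1)\le C(N_k^s(t_1)+\ell^\alpha)$.}

{\it Proof of Lemma 1.} Item (i) follows from the variational equations, (\ref{Gam}) and Gronwall's lemma, by induction on $j$.

For (ii), put $r=t/p$. The chain rule gives $D^j\Phi_{(i+1)r}=D\Phi_r\,D^j\Phi_{ir}+R_i$. Each term of $R_i$ is a derivative of $\Phi_r$ of order at least two, applied to derivatives of $\Phi_{ir}$ of order less than $j$. By induction on $j$, $\ell^{j-1}\|R_i\|\le CN_k(t_1)t^\alpha$. Now use $D^j\Phi_t=\sum_{i<p}D\Phi_{t-(i+1)r}R_i$ and $N_1\le1$.

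For (iii), let $v\in E\times\{0\}$. This subspace is invariant under $S(t)$, so
\begin{equation}\label{duh}
D\Phi_t(x)v=S(t)v+\int_0^tD\Phi_{t-\tau}(\Phi_\tau x)\,D_ub(\Phi_\tau x)\,S(\tau)v\,d\tau .
\end{equation}
The factor $D_ub$ contains no derivative of $\omega_i$. It is bounded and satisfies (\ref{Gam}). This gives the first bound. Differentiating (\ref{duh}) $j-1$ times, we get
$$ \ell^{j-1}\|D^j\Phi_t(x)[v,\cdots]\|\le Ct\,(N_k(t_1)+\ell^\alpha)\|v\| . $$
By symmetry of $D^j\Phi_t$, it follows that $N_k\le CN_k^s+CT_0^{1-\alpha}(N_k+\ell^\alpha)$. Take $T_0$ small. $\blacksquare$

Consider now the first half of stage $n$, for fixed entries of the list and fixed $(t,x)$. As a function of $\vartheta=\log(1/\ell)$, the process $Z_\ell-Z_{\ell_n}$ is a continuous Gaussian martingale, independent of $\mathcal F_n$. It takes values in every Sobolev space of $E$-valued functions on a bounded interval. Its covariance per unit of $\vartheta$ is
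$$ \ell^{2H-1}\sum_\nu\int(\kappa'_ye_\nu)\otimes(\kappa'_ye_\nu)\,dy,\qquad \kappa'_y(s):=\kappa'((s-y)/\ell). $$
For a multi-index $|\gamma|\le k_0-2$, the vector $\partial_s^\gamma\Phi_t(x)$ is a $C^3$ function of this process, taken in a high Sobolev space, and of the coefficient of $\cL G$. The derivatives of this function are bounded on bounded sets. So It\^o's formula \cite[Chapter 4]{DZ}, applied conditionally on $\mathcal F_n$, gives
\begin{equation}\label{ito}
d\big(\ell_n^{|\gamma|}\partial_s^\gamma\Phi_t(x)\big)=d\mathcal M+\mathcal D\,d\vartheta ,
\end{equation}
where $\mathcal M$ is a continuous local martingale in $X$ starting at zero. The next lemma is the main estimate. It is deterministic: it bounds the coefficients in (\ref{ito}) at a single point of the path.

{\bf Lemma 2.} {\it Suppose $N_1\le1$ and $N_{k+2}(t_1)\le1$. For admissible $(t,x)$ with $t\le t_1$, and $|\gamma|\le k$,
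$$ \frac{d\langle\mathcal M\rangle}{d\vartheta}\le C\ell^{2+8\eps}t^{2\alpha},\qquad \|\mathcal D\|\le C\ell^{1+4\eps}t^\alpha . $$}

{\it Proof of Lemma 2.} All quantities are regarded as functions of the initial point, and are measured by $|P|_k=\max_{j\le k}\ell^j\|D^jP(x)\|$. These norms are submultiplicative up to a constant. By the hypothesis, composition with $\Phi_\tau$ also costs only a constant. Write
$$ x_\tau=\Phi_\tau x,\quad s_i(\tau)=\pi_ix_\tau,\quad U(\tau,\sigma)=D\Phi_{\tau-\sigma}(x_\sigma),\quad \mu=\min\{\ell,t\}. $$
All indices $i,j$ belong to $\cR$. We treat one direction $e_\nu$, normalized in $Y$. Both coefficients in (\ref{ito}) are sums of terms quadratic in $e_\nu$, so (H4) allows us to sum at the end. Let $G_i(x)$ and $G_{ij}(x)$ denote $\partial_{i\nu}G_\ell$ and $\partial_{i\nu}\partial_{j\nu}G_\ell$ with the current $\omega$ inserted.

The hypothesis gives $|U(\tau,\sigma)-S(\tau-\sigma)|_{k+1}\le C(\tau-\sigma)^\alpha$. From (\ref{Gam}) we get $|\Gamma(x_\tau)-\Gamma(x_\sigma)|_{k+1}\le C(\tau-\sigma+\ell)^\alpha$, which applies in particular to $\dot s_i$. If $\Gamma$ is also bounded in $X_Y$, then
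\begin{equation}\label{trans}
|U(\tau,\sigma)\Gamma(x_\sigma)-\Gamma(x_\tau)|_{k+1}\le C(\tau-\sigma+\ell)^\alpha .
\end{equation}
Indeed, $(S(r)-I)\Gamma=O(r)$, while all scaled derivatives of $\Gamma$ are $O(\ell^\beta)$. We use (\ref{trans}) for $G_i$ and for $V_i=G_i/\pi_ib$, and we put $\Delta_i(\tau,\sigma)=U(\tau,\sigma)V_i(x_\sigma)-V_i(x_\tau)$.

1. {\it The two variations.} If $\bar x$ is a mild solution of $\dot{\bar x}+A\bar x=b(\bar x)+\mathcal E$, then $\bar x(\tau+r)=\Phi_r\bar x(\tau)+r\mathcal E(\tau)+o(r)$. Differentiating $\Phi_{t-\tau}\bar x(\tau)$ from the right gives Alekseev's formula
\begin{equation}\label{alek}
\bar x(t)=\Phi_t\bar x(0)+\int_0^tD\Phi_{t-\tau}(\bar x(\tau))\,\mathcal E(\tau)\,d\tau .
\end{equation}
Add $\zeta\kappa'_ye_\nu$ to $Z_\ell$. By (\ref{alek}), the solution becomes $x_t+\zeta\sum_iv^i_y(t)+\zeta^2\sum_{i,j}w_y^{ij}+o(\zeta^2)$, where
\begin{align*}
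v_y^i(t)&=\int_0^tU(t,\tau)G_i(x_\tau)\,\kappa'_y(s_i(\tau))\,d\tau,\\
w_y^{ij}&=\int_0^t\Big\{D\big[D\Phi_{t-\tau}\,G_i\,(\kappa'_y\circ\pi_i)\big](x_\tau)\,v_y^j(\tau)
+\tfrac12U(t,\tau)G_{ij}(x_\tau)\,\kappa'_y(s_i(\tau))\kappa'_y(s_j(\tau))\Big\}d\tau .
\end{align*}
We shall prove
\begin{gather}
\int|v_y^i(t)|_k^2\,dy\le C(t\ell^{2+2\alpha}+\ell\mu^2),\label{qv}\\
\Big|\ell^{-1}\sum_{\nu,i,j}\int w^{ij}_y\,dy-Q(0)\int_0^tU(t,\tau)\,\cL G_\ell\,d\tau\Big|_k\le C(t\ell^{2\alpha}+\mu).\label{dr}
\end{gather}
These bounds imply the lemma. The density of $\langle\mathcal M\rangle$ is at most $C\ell^{2H-1}$ times the sum of the integrals in (\ref{qv}). The drift of $\Phi_t$ is
$$ \ell^{2H-1}\sum_{\nu,i,j}\int w_y^{ij}\,dy-Q(0)\ell^{2H}\int_0^tU(t,\tau)\,\cL G\,d\tau , $$
and $\cL G_\ell-\cL G=O(\ell^{2H})$ together with its derivatives. It remains to use $\mu\le\ell^{1-\alpha}t^\alpha$ and (\ref{exp}).

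2. {\it Proof of (\ref{qv}).} The set $I_i(y)=\{\tau\in[0,t]:|s_i(\tau)-y|\le\ell\}$ is an interval of length $O(\mu)$. Hence
\begin{equation}\label{crude}
|v_y^i(\tau)|_{k+1}\le C\mu,\qquad |w_y^{ij}|_k\le C\mu .
\end{equation}
Call $y$ {\it exceptional} if it lies within $\ell$ of some $s_i(0)$ or $s_i(t)$, or if two of the intervals $I_i(y)$ meet. By Definition 2, the times with $|s_i-s_j|\le2\ell$ form an interval of length $O(\ell)$. So the exceptional $y$ have measure $O(\ell)$. The remaining $y$ for which some $I_i(y)$ is nonempty lie in the range of $s_i$, and have measure $O(t)$.

Take such a $y$ and write $I_i(y)=[a,c]$. Then $\int_a^c\dot s_i\,\kappa'_y(s_i)\,d\tau=0$. This identity persists for nearby initial points, because $\kappa$ vanishes near $\pm1$. For $\tau\ge c$ we obtain
\begin{equation}\label{gain}
v_y^i(\tau)=U(\tau,c)\int_a^c\Delta_i(c,\sigma)\,\dot s_i(\sigma)\,\kappa'_y(s_i(\sigma))\,d\sigma,\qquad |v_y^i(\tau)|_{k+1}\le C\ell^{1+\alpha}.
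\end{equation}
Together with (\ref{crude}), this proves (\ref{qv}).

3. {\it The terms $i\ne j$.} Let $y$ be non-exceptional. The term with $G_{ij}$ vanishes, and $w_y^{ij}=0$ unless $I_j(y)$ precedes $I_i(y)=[a,c]$. In that case $v_y^j(\tau)=U(\tau,a)v_y^j(a)$ on $[a,c]$. Thus $w_y^{ij}=D\tilde v(x_a)\,v_y^j(a)$, where $\tilde v(x')$ is the variation $v_y^i(t-a)$ for the initial point $x'$. Estimate (\ref{gain}) applies to both factors and gives $|w_y^{ij}|_k\le C\ell^{1+2\alpha}$. Using (\ref{crude}) for exceptional $y$, we find
$$ \ell^{-1}\int|w_y^{ij}|_k\,dy\le C(t\ell^{2\alpha}+\mu). $$

4. {\it The terms $i=j$.} Put $Q_1=Q$, $Q_2=Q'$, and define the operators
$$ P_1(\tau)=\ell D\big[D\Phi_{t-\tau}G_i\big](x_\tau),\qquad P_2(\tau)v=(\pi_iv)\,U(t,\tau)G_i(x_\tau). $$
Integration in $y$ gives
\begin{align*}
\ell^{-1}\int w_y^{ii}\,dy={}&\frac{Q(0)}2\int_0^tU(t,\tau)G_{ii}(x_\tau)\,d\tau\\
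&+\sum_{p=1,2}\int_0^tP_p(\tau)\int_0^\tau\big(V_i(x_\tau)+\Delta_i(\tau,\sigma)\big)\,Q_p\Big(\frac{s_i(\tau)-s_i(\sigma)}\ell\Big)\frac{\dot s_i(\sigma)}\ell\,d\sigma\,d\tau .
\end{align*}
For $\tau\ge C\ell$ the integral of the scalar kernel over $\sigma$ is $\int_0^{\pm\infty}Q_p$. For either sign, this equals $0$ if $p=1$ and $-Q(0)$ if $p=2$. So the terms without $\Delta_i$ produce exactly the term with $\cL G_\ell$ in (\ref{dr}), up to $O(\mu)$.

In the terms with $\Delta_i$ put $r=\tau-\sigma\le C\ell$. Replacing the scalar kernel by $\ell^{-1}\dot s_i(\tau)Q_p(r\dot s_i(\tau)/\ell)$ changes it by $O(\ell^{\alpha-1})$ in $|\cdot|_k$. Since $\Delta_i=O(\ell^\alpha)$, the total error is $O(t\ell^{2\alpha})$. We are left with
\begin{equation}\label{rem}
\ell^{-1}\int_0^{\min\{C\ell,t\}}\!\!dr\int_r^t\Lambda(\tau)\Delta_i(\tau,\tau-r)\,d\tau,\qquad
\Lambda(\tau)=\dot s_i(\tau)\,Q_p\big(r\dot s_i(\tau)/\ell\big)P_p(\tau).
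\end{equation}
The direct bound $Ct\ell^\alpha$ is not sufficient, and one more cancellation is needed.

5. {\it The last cancellation.} We claim that, for $\sigma\le\tau$,
\begin{equation}\label{Lam}
|\Lambda(\tau)U(\tau,\sigma)-\Lambda(\sigma)|_k\le C(\tau-\sigma+\ell)^\alpha .
\end{equation}
The scalar factor in $\Lambda$ satisfies (\ref{Gam}), so it suffices to check this for $P_p$. For $P_2$ it follows from (\ref{trans}) and $\pi_iS(t)=\pi_i$. In $P_1$, the part $\ell U(t,\tau)DG_i$ is $O(\ell^\beta)$. For the other part we use (\ref{trans}), the bound $|\ell D^2\Phi_{\tau-\sigma}|_k\le C(\tau-\sigma)^\alpha$, and the chain rule
$$ D^2\Phi_{t-\sigma}(x_\sigma)[v,v']=D^2\Phi_{t-\tau}(x_\tau)[U(\tau,\sigma)v,U(\tau,\sigma)v']+U(t,\tau)D^2\Phi_{\tau-\sigma}(x_\sigma)[v,v'] $$
with $v'=G_i(x_\sigma)$. This proves (\ref{Lam}).

The function $\Xi(\sigma,\tau)=\Lambda(\tau)\Delta_i(\tau,\sigma)$ is bounded. For $a\le\sigma\le\tau$,
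$$ \Xi(a,\tau)-\Xi(a,\sigma)-\Xi(\sigma,\tau)=\big[\Lambda(\tau)U(\tau,\sigma)-\Lambda(\sigma)\big]\Delta_i(\sigma,a)=O\big((\tau-a+\ell)^{2\alpha}\big). $$
Sum $\Xi$ over $N\le t/r$ adjacent intervals of length $r$. By repeated bisection, and since $2\alpha<1$, the norm of the sum is at most
$$ C+C\sum_{2^j\le 2N}2^j(2^{-j}Nr+\ell)^{2\alpha}\le C(1+N\ell^{2\alpha}). $$
Now integrate over the position in $[0,r]$ of the left end of the first interval. The inner integral in (\ref{rem}) is then $O(r+t\ell^{2\alpha})$. This proves (\ref{dr}). $\blacksquare$

We now specify the exceptional event. For each $R,M,n$ and each $t\in\ell_n^3\Z\cap(0,1]$, choose an $\ell_n^3$-net of $\cK_t$ in the norm of $X$, contained in $\cK_t$. By (H2) it can be taken with at most $\exp(C\ell_n^{-\eps})$ points.

A continuous local martingale in a Hilbert space which starts at zero satisfies
$$ \mathbb P\big(\|\mathcal M\|\ge a\text{ and }\langle\mathcal M\rangle\le v\text{ at some common time}\big)\le C\exp(-ca^2/v), $$
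by the reduction to dimension two in \cite{KS}. We apply this to (\ref{ito}) for all net pairs $(t,x)$, all $\gamma$ and all choices of entries. There are at most $\exp(C\ell_n^{-\eps})$ such martingales. For each of them, the implication
\begin{equation}\label{good}
\langle\mathcal M\rangle\le\ell_n^{2+6\eps}t^{2\alpha}\quad\Longrightarrow\quad\|\mathcal M\|\le\ell_n^{1+2\eps}t^\alpha
\end{equation}
fails somewhere in stage $n$ with probability at most $C\exp(-c\ell_n^{-2\eps})$. Hence almost surely, for every $R,M$ and all large $n$, (\ref{good}) holds for all of them. We fix a sample with this property and with (\ref{Z}), (\ref{ito}). The rest of the section is deterministic.

{\bf Lemma 3.} {\it Suppose that $N_1\le1$ and $N_{k+2}(t_1)\le1$ on an initial part of stage $n$. Then on this part, for all admissible $(t,x)$ with $t\le t_1$ and all $|\gamma|\le k$,
$$ \|\partial_s^\gamma(\Phi_t-\Phi^n_t)(x)\|\le C\ell_n^{1+2\eps-|\gamma|}\,t^\alpha . $$}

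{\it Proof of Lemma 3.} For $t\le\ell_n$ use Lemma 1(i) if $\gamma\ne0$. If $\gamma=0$, use Gronwall's lemma and the fact that $b$ changes by $O(\ell^\beta)$ during the stage.

Let $t>\ell_n$. In the second half of the stage, the derivative of $\Phi_t$ along the path is an integral over $[0,t]$ of terms $U(t,\tau)D_iG_\ell\,(\psi_i^{n+1}-\psi_i^n)(s_i(\tau))$. Here $D_i$ is the derivative in the $i$-th factor of $E^m$. By (\ref{psi}) this integral is $O(t\ell^{1+2\eps})$ in $|\cdot|_k$.

In the first half, Lemma 2 and (\ref{good}) give the assertion for net pairs, provided $n_0$ is large. For a general pair take $t'\in\ell_n^3\Z$ with $0\le t-t'<\ell_n^3$, and a net point $x'\in\cK_{t'}$ within $\ell_n^3$ of $x$. Write $\Phi_t=\Phi_{t'}\circ\Phi_{t-t'}$. The points $\Phi_{t-t'}x$ and $x'$ lie in the convex set $\cK_{t'}$, at distance $O(\ell_n^3)$. Lemma 1(i) and the hypothesis now give
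$$ \ell_n^{|\gamma|}\|\partial_s^\gamma\Phi_t(x)-\partial_s^\gamma\Phi_{t'}(x')\|\le C\ell_n^3\le C\ell_n^{1+2\eps}t^\alpha .\quad\blacksquare $$

{\it Proof of Proposition 1.} At the start of the path $\|D^j(\Phi_t-S(t))\|\le C(n_0)t$ for $1\le j\le k_0$. We choose $T_0$ so that $C(n_0)T_0^{1-\alpha}\le\ell_{n_0}^{2\eps}$. Suppose that $N_1\le1$ on an initial part of the path. We show that on this part
\begin{equation}\label{ind}
N_{k_0-2j}(\ell^{1-j\eps})\le C\ell^{2\eps},\qquad j=0,1,\dots,q .
\end{equation}
So each step gives up two derivatives and lengthens the time interval by the factor $\ell^{-\eps}$.

The case $j=0$ is Lemma 1(i). Assume (\ref{ind}) for some $j<q$, and put $k=k_0-2j-2$. Lemma 1(ii) with $p=\lceil\ell^{-\eps}\rceil$ gives $N_{k+2}(\ell^{1-(j+1)\eps})\le C\ell^\eps\le1$. Fix a point of the path, with scale $\ell$, and let $t_1=\ell^{1-(j+1)\eps}$. The exponent is nonnegative, so $N_{k+2}(t_1)\le1$ at all earlier points too. We may therefore sum Lemma 3 over the stages. For $2\le|\gamma|\le k$ the geometric sum is dominated by its last term, and we get $N_k^s(t_1)\le C\ell^{2\eps}$. Lemma 1(iii) gives (\ref{ind}) for $j+1$.

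In the last step $t_1=1$ and $k=2$, so Lemma 3 applies to all admissible pairs. For $|\gamma|=1$ the sum is dominated by its first term. Thus $N_1^s\le C\ell_{n_0}^{2\eps}$. By Lemma 1(iii), $N_1\le1/2$ if $n_0$ is large and $T_0$ is small. Since $N_1$ is continuous, all these estimates hold along the whole path.

Lemma 3 now gives $\|\Phi_t^{n+1}-\Phi_t^n\|\le C\ell_n^{1+2\eps}$ and $\|\partial_s(\Phi^{n+1}_t-\Phi_t^n)\|\le C\ell_n^{2\eps}$. Let $d_n=\sup\|D\Phi_t^{n+1}-D\Phi^n_t\|$, taken over admissible pairs. Subtract the identities (\ref{duh}) for $n$ and $n+1$, and use $\|D^2\Phi_t^n\|\le\ell_n^{-1}$. This yields $d_n\le C\ell_n^{2\eps}+CT_0d_n$, hence $d_n\le C\ell_n^{2\eps}$. The convergence, (\ref{lim}), the continuity of $J_t$ and the product rule follow. The right-hand sides of the approximating equations converge uniformly to that of (\ref{loc}). So (\ref{voc}) is the limit of (\ref{alek}). $\blacksquare$

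\section{Uniqueness and differentiability}

{\it Proof of Theorem 1.} We proceed in four steps.

1. {\it The null set.} Extend $\psi$ to a $C^2$ function on $\R$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Using a Hilbert norm on $X\times E^m$, consider the maps
$$ G(\xi)=F(\xi^*)+\chi\big(\|\xi-\xi^*\|^2/\rho^2\big)\big(F(\xi)-F(\xi^*)\big). $$
Here $\rho$ is rational, $\xi^*$ runs through a countable dense subset of $X_Y\times Y^m$, and $s^*$ is the $s$-component of $\xi^*$. Those choices which, with some $\cR$, satisfy Definition 2 give countably many models.

For each integer $R$ form the catalogue with entries $\psi+(W-Z+Z(0))+c$, where $c$ runs through an $\ell_n^3$-net of the ball of radius $R$ in $Y$. These catalogues predict all functions $\psi+u^0+W-Z$ on bounded intervals. We close this family under the following operations:
\begin{itemize}
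\item taking the union of two lists, or joining two entries at a point of $\ell_n\Z\cap[0,n]$;
\item redefining an entry at negative times by $p(-\sigma)=2p(0)-p(\sigma)$;
\item for one of our models and an integer $R_0$, listing the $u$-components of $\sigma\mapsto\Phi^n_{(\sigma-\sigma_0)_+}(x')$. Here the $\psi_i^n$ come from a given list, $\sigma_0\in\ell_n\Z\cap[0,n]$, and $x'$ runs through an $\ell_n^3$-net of $\cK$.
\end{itemize}
Each operation preserves $\mathcal F_n$-measurability and the form of the bound on the length. We obtain a countable family of catalogues. Fix a sample for which Proposition 1 holds for all of these models and catalogues. We call a function predicted if one of the catalogues predicts it.

2. {\it Covering a regular solution by models.} Let $x$ be a regular solution. It is Lipschitz on $[0,T]$, so $u\in C^\alpha([-h,T];E)$. Since $Y\subset D(A^2)$, the function $Au$ is Lipschitz on $[0,T]$. Thus $u\in C^{1+\alpha}([0,T];E)$.

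Let $t_*$ be the supremum of those $t$ for which $u$ is predicted on $[0,t]$, with $t_*=0$ if there are none. Take $t\le t_*$ and a short interval $I\subset[0,T]$ with $t$ as one endpoint. By (\ref{reg}), each $s_i$ stays on one side of zero on $I$. If $s_i\le0$ there, put $i\in\cR$ and $\psi_i=\psi+u^0+W-Z$. Otherwise choose $t'$ with $0\le s_i(t)<t'<t$, and let $\psi_i$ be $u|_{[0,t']}$, extended to $[-t',t']$ by the above reflection. In both cases $\psi_i$ is predicted and of class $C^{1+\alpha}$.

Choose $\rho$ small and $\xi^*$ within $\rho/4$ of $\xi(t)$. By (\ref{reg}) this gives a model. After shortening $I$, the function $x$ solves (\ref{loc}) on $I$, and Proposition 1 applies. By (\ref{voc}) and (\ref{lim}), the third operation yields a catalogue which predicts $u$ on $I$.

We apply this on both sides of $t_*$ and join the pieces. It follows that $t_*=T$. So the construction is available on both sides of every point of $[0,T]$. By compactness, for any large $R_0$ there is a finite partition of $[0,T]$ into intervals $[a,c]$ with these properties:
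\begin{itemize}
\item Proposition 1 applies on $[a,c]$, with $|s-s^*|<\rho/2$ and with $G=F$ near $\xi([a,c])$;
\item $s_i<a$ on $[a,c]$, and $\omega_i=u$ near the range of $s_i$, except on the other side of $0$;
\item for each $i$, either $\dot s_i\ne0$ throughout $[a,c]$, or $s_i>0$ throughout $[a,c]$.
\end{itemize}
We take for $R_0$ a bound for the $Y$-norms of the perturbed solutions, valid while they stay within distance $1$ of $x$. Such a bound exists by (H3).

3. {\it Lipschitz dependence.} We use induction over the partition. Suppose that $\tilde x$ exists and satisfies (\ref{diff}) up to time $a$. Then $z=\tilde u-u$ is $O(\eta)$ on $[-h,a]$. Let $d=d(t)=\max_{[a,t]}\|\tilde x-x\|$.

While $d$ is small, $\tilde x$ solves (\ref{loc}) with an error $\mathcal E$ caused by the differences $\tilde u(\tilde s_i)-\omega_i(\tilde s_i)$. Such a difference equals $z(\tilde s_i)$ unless $\tilde s_i$ is on the wrong side of $0$. That happens on a set of times of measure $O(d)$, where it adds $O(d^\alpha)$. Hence
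$$ \mathcal E(\tau)=\sum_iD_iF(\xi(\tau))\,z(\tilde s_i(\tau))+\mathcal E_1(\tau),\qquad
\int_a^t\|\mathcal E_1\|\,d\tau\le C\big(\eta^2+\eta d^\alpha+d^{1+\alpha}\big). $$
Formula (\ref{voc}) gives $d\le C\eta+Cd^{1+\alpha}$. By continuity $d\le C\eta$, and $\tilde x$ exists up to time $c$. For $\eta=0$ this argument proves (i).

4. {\it The derivative.} Since $J_t$ is uniformly continuous and $\cK$ is convex, (\ref{voc}) now yields
\begin{equation}\label{lin}
(\tilde x-x)(t)=J_{t-a}(x(a))(\tilde x-x)(a)+\sum_i\int_a^tP_i(\tau)\,z(\tilde s_i(\tau))\,d\tau+o(\eta),
\end{equation}
where $P_i(\tau)=J_{t-\tau}(x(\tau))D_iF(\xi(\tau))$. It remains to replace $\tilde s_i$ by $s_i$. We use the interpolation inequality $\|Av\|\le C\|v\|^{1/2}\|v\|_{D(A^2)}^{1/2}$.

Suppose $s_i>0$. On $[0,a]$ we have $\dot z=-Az+f(\tilde\xi)-f(\xi)=o(1)$. So $z(\tilde s_i)-z(s_i)=o(\eta)$.

Suppose $\dot s_i\ne0$. We have $\tilde s_i\to s_i$ in $C^1$. The substitution $s_i(\tau')=\tilde s_i(\tau)$ moves times by $O(\eta)$ and has Jacobian $1+o(1)$. The end intervals contribute $O(\eta^2)$. A vector $v=D_iF(\xi(\tau))z(\sigma)$ is $O(\eta)$ in $X$ and bounded in $X_Y$, so $(S(|\tau-\tau'|)-I)v=O(\eta^{3/2})$. The product rule for $J$ and (\ref{lim}) then give $(P_i(\tau)-P_i(\tau'))z(\sigma)=o(\eta)$.

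Thus (\ref{lin}) holds with $s_i$ in place of $\tilde s_i$. Its main part is then a bounded linear function of the differences up to time $a$, with values in $C([a,c];X)$. This extends $L$ and (\ref{diff}) up to time $c$. Finally, (\ref{diff}) determines $L$ on the dense subspace $C([-h,0];Y)\times\R^m$, so $L$ does not depend on $R_0$. $\blacksquare$

\section{Sharpness of the threshold}

We use the Carbery--Wright inequality \cite{CW}. If $P\neq0$ is a polynomial of degree at most two in Gaussian variables, or an $L^2$ limit of such polynomials, then
\begin{equation}\label{cw}
\mathbb P(|P|\le d)\le C\big(d/\|P\|_{L^2}\big)^{1/2}
\end{equation}
with an absolute constant $C$.

{\it Proof of Theorem 2.} (i) Choose $\chi,\tilde\chi\in C_c^\infty(1/2,1)$ with values in $[0,1]$, such that $\chi=1$ on $[0.6,0.9]$ and $\tilde\chi=1$ on the support of $\chi$. Put $\delta_n=e^{-n^2}$, and let $\mathbf e_n$ alternate between the two basis vectors of $\R^2$. For $v\in\R^2$ and $p\in\R$ consider
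\begin{gather}
\dot p=0,\qquad \dot v(t)=p(t-1)\,p\big(t-2+z(t,v(t))\big)\sum_{n\ge n_1}\delta_n\chi(2^nt)\,\mathbf e_n,\label{ce}\\
z(t,v)=\sum_{n\ge n_1}\delta_n\tilde\chi(2^nt)\arctan\langle v,\mathbf e_{n+1}\rangle .\notag
\end{gather}
Both sums are $C^\infty$. We add a clock as a fourth component, take $h=3$, and let the initial function be $B$ in the component $p$ and zero elsewhere. Differentiating the delayed arguments puts the system in the form (\ref{eq}). Since $D_vz\,\dot v=0$, for large $n_1$ they are separated and their velocities are at least $1/2$. So all solutions are regular.

On $[2^{-n-1},2^{-n}]$ the coordinate $\langle v,\mathbf e_{n+1}\rangle$ is constant. The other coordinate increases by $\delta_n\Gamma_n(z)$, where $z=\delta_n\arctan\langle v,\mathbf e_{n+1}\rangle$ and
$$ \Gamma_n(z)=\int\chi(2^nt)\,B(t-1)\,B(t-2+z)\,dt . $$
Let $\theta=2H+1/2<1$, fix $1<\lambda<1/\theta$, and put $d_n=\exp(-\lambda^n)$. Start two solutions $v,v'$ at time $2^{-N}$ from $0$ and $d_N\mathbf e_N$. Set $D_n=\langle v-v',\mathbf e_n\rangle(2^{-n})$. We claim that, for large $n<N$,
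\begin{equation}\label{step}
\mathbb P\big(|D_n|<d_n,\ |D_{n+1}|\ge d_{n+1},\ |v|,|v'|\le1\text{ at }2^{-n-1}\big)\le C\big(e^{3n^2}d_n/d_{n+1}^{\theta}\big)^{1/2}.
\end{equation}

Put $\ell=\delta_nd_{n+1}/20$. In (\ref{fbm}), condition on the white noise outside the two boxes
$$ \big(2^{-n}[0.65,0.85]-j\big)\times[\ell,2\ell],\qquad j=1,2 . $$
The noise in the $j$-th box affects $B(s)$ only for $s+j\in2^{-n}[0.6,0.9]$. These values have not been read by time $2^{-n-1}$. So the two states at that time, and the two shifts $z,z'$, are fixed by the conditioning. On the event in (\ref{step}) we have $|z-z'|\ge10\ell$.

The variable $D_n$ is a polynomial of degree two in the remaining noise. Its bilinear part has the kernel $\delta_n(\Upsilon_z-\Upsilon_{z'})$, where
$$ \Upsilon_z(y,a,y',a')=(aa')^{H-1}\int\kappa'\Big(\frac{t-1-y}{a}\Big)\kappa'\Big(\frac{t-2+z-y'}{a'}\Big)dt . $$
This function is supported in $|y'-y+1-z|\le4\ell$, so $\Upsilon_z$ and $\Upsilon_{z'}$ have disjoint supports. Both $|z|$ and $\ell$ are $o(2^{-n})$. By scaling, $\|\Upsilon_z\|_{L^2}^2\ge c\,2^{-n}\ell^{4H+1}$ on the product of the boxes. Hence the conditional $L^2$ norm of $D_n$ is at least $c\,\delta_n2^{-n/2}\ell^\theta$. Now (\ref{cw}) gives (\ref{step}).

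The right-hand sides of (\ref{step}) are summable, because $d_n/d_{n+1}^\theta=\exp(-(1-\lambda\theta)\lambda^n)$. Also $|v|,|v'|\le d_N+t\max_{[-3,0]}B^2$ at time $t$. Therefore $\mathbb P(|D_n|\ge d_n)\to1$ as $n\to\infty$, uniformly in $N>n$. By Fatou's lemma, with probability tending to one, $|D_n|\ge d_n$ holds for infinitely many $N$. The Arzel\`a--Ascoli theorem then gives two solutions of (\ref{ce}) with $v(0)=0$ which differ at time $2^{-n}$. Almost surely this happens for infinitely many $n$, which proves (i).

(ii) With a clock as before, consider
$$ \dot p=\dot w=0,\qquad \dot v=\chi(4t)\,p(t-1)\,p\big(t-2+\tfrac12\sin w\big). $$
Adding a constant $w^0$ to the initial function of $w$ changes $v(1/4)$ by $\Gamma_2(z)-\Gamma_2(0)$, where $z=\frac12\sin w^0$. Use the above boxes with $n=2$ and all small dyadic $\ell$. The products of these boxes are disjoint, and on each of them $\|\partial_z\Upsilon_0\|_{L^2}^2\ge c\,\ell^{4H-1}=c$. By Fatou's lemma, the variance of $(\Gamma_2(z)-\Gamma_2(0))/z$ tends to infinity as $z\to0$. By (\ref{cw}), the modulus of this quotient tends to infinity in probability, and so almost surely along a sequence. $\blacksquare$

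\section{Examples of state-dependent delays}

Throughout this section $H>1/4$.

{\bf Example 1} (all smooth ODEs at once). Consider
$$ \dot u(t)=f\big(u(t),u(t-r_1(u(t))),\dots,u(t-r_m(u(t)))\big),\qquad u\in\R^d,\quad 0<r_i<h . $$
This is (\ref{eq}) with $g_i=1-Dr_i(u)f$ and $s_i^0=-r_i(\varphi(0))$.

{\bf Corollary 1.} {\it For $E=\R^d$ and $A=0$, the null set in Theorem 1 can be chosen to be the same for all $m$ and all $F\in C^\infty$.}

{\it Proof of Corollary 1.} The conclusions involve $F$ only on a bounded set. So we may assume that $F$ is defined on a torus of integer period. Adjoin $F$ to $u$ as a component with zero time derivative. Take $E=\R^d\times H^k$ and $Y=\R^d\times H^N$, with Sobolev spaces on this torus. The evaluation $(F,\xi)\mapsto F(\xi)$ satisfies (H3) for large $k$, and (H2) holds for large $N$. Now $F$ is part of the arbitrary vector $u^0$. There are only countably many choices of $m$ and of the period. $\blacksquare$

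{\bf Example 2} (threshold conditions). On the torus $\mathbb T^d$ consider the reaction-diffusion equation
$$ \partial_tu=\Delta u+f\big(u(t,x),u(s_1(t),x),\dots,u(s_m(t),x)\big),\qquad
\int_{s_i(t)}^tV_i\big(\|u(\sigma)\|^2_{L^2}\big)\,d\sigma=1 . $$
The functions $f$ and $V_i$ are smooth, the $V_i$ are bounded, and $V_1>\dots>V_m\ge c>1/h$. A single delay of this kind is the example in \cite{KR}. Differentiating the threshold conditions gives
$$ \dot s_i=V_i\big(\|u(t)\|_{L^2}^2\big)\big/V_i\big(\|u(s_i)\|_{L^2}^2\big)>0 . $$
Also $s_m<\dots<s_1<t$. Hence {\it every} solution is regular. By the implicit function theorem, $s^0$ is a $C^1$ function of $\varphi\in C([-h,0];L^2)$.

Take $E=H^k(\mathbb T^d)$ with $k>d/2$, and $Y=H^N(\mathbb T^d)$ with $N\ge k+4+3d/\eps$. The unit ball of $Y$ is covered by $\exp(C\rho^{-d/(N-k)})$ balls of radius $\rho$ in $E$, and (H3) follows from Moser's inequality. So for almost every initial function $\psi+W$ the maximal solution is unique, and (\ref{diff}) holds on every compact part of its interval of existence. If $f=-\delta u+b(u(s_1),\dots,u(s_m))$, the solution is global by the method of steps. No smoothing property of $S(t)$ was used, so the same argument applies to semilinear wave and Schr\"odinger equations.

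{\bf Example 3} (additive noise). If the equation is driven by noise, its history stays rough for all time. Consider
\begin{equation}\label{spde}
du+Au\,dt=f(\xi)\,dt+dW,\qquad \dot s=g(\xi),\qquad u=\psi+W\ \text{ on }[-h,0],\quad s(0)=s^0.
\end{equation}

{\bf Corollary 2.} {\it Assume the hypotheses of Theorem 1 and $\sum_\nu\|Ae_\nu\|_Y^2<\infty$. Almost surely, a solution of (\ref{spde}) on $[0,T]$ which satisfies (\ref{reg}) for all $i$ and $t$ is the only solution for that path of the noise.}

{\it Proof of Corollary 2.} The function $w=u-W$ has the initial function $\psi$ and solves $\dot w+Aw=f(\xi)-AW(t)$. Fix $T_1>T+h$ and a large $\lambda$, and enlarge the initial interval to $[-h-T_1,0]$. Adjoin a component $v$ with $\dot v=0$ and initial function $v(\sigma)=(A+\lambda)W(\sigma+T_1)$. This is a constant vector plus a process of the form (H4). The values $W(t)$, $AW(t)$ and $W(s_i)$ are bounded linear functions of $v(t-T_1)$ and $v(s_i-T_1)$, both in $E$ and in $Y$. We obtain a system (\ref{eq}) with $2m+1$ delayed arguments, and the given solution is regular for it. Theorem 1 applies. $\blacksquare$

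In particular, the equation of Example 2 with such a noise and initial function is uniquely solvable for almost every noise path, for every $H>1/4$.

\end{document}
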